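\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cW}{\mathcal W}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\one}{\mathbf 1}

\title{Convergence of the Mayer and virial series of polymer solutions\\
on the scale of the overlap concentration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give lower bounds for the convergence radii of the Mayer and virial series of
a solution of self-avoiding and mutually avoiding chains on $\Z^d$, with a weak
attraction between facing edges. The known criteria yield a radius which is
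exponentially small in the chain length, and they yield nothing for nearly
critical chains with the equilibrium length distribution. We obtain a radius of
order at least $N^{-2}$ for chains of $N$ steps, and of order at least $L^{-d}$
for equilibrium chains, where $L$ is a finite-size correlation length. The latter
is the scale of the overlap concentration. The proof combines a minimum spanning
tree inequality with a form of stability that holds only on average.
\end{abstract}

\section{Introduction}

The osmotic pressure of a dilute polymer solution is traditionally described by
its virial series in the density of chains. According to the scaling theory of
good solvents \cite{dC,dG}, a chain of $N$ monomers forms a coil of diameter
about $N^{\nu}$. In dimension $d<4$ the natural expansion parameter is then the
density divided by the overlap concentration $N^{-d\nu}$, at which the coils
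begin to fill space. The first few coefficients of this expansion have been
computed numerically with high precision (see, e.g., \cite{CMP}). To our
knowledge, however, it has not been proved that the series converges on this
scale.

Rigorous information is of two kinds. Li, Madras and Sokal \cite{LMS} bounded the
second virial coefficient of self-avoiding walks in terms of the size of the
coils. This is the hyperscaling inequality, and it concerns a single coefficient.
On the other hand, the general criteria for cluster expansions
\cite{GK,KP,PU,PY,U17} control all the coefficients. Their usual application to
chains without attraction gives convergence up to densities of order $N^{-2}$,
which is the right scale for rigid rods.

When monomers attract each other, as they do in any solvent at finite
temperature, these criteria lose much more. They require a lower bound on the
energy of every configuration, and the resulting stability constant enters the
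radius through an exponential. Since chains can lie side by side along their
whole length, the constant is proportional to $N$. The radius one obtains is
therefore exponentially small in $N$, however weak the attraction is. What makes
such configurations harmless is their low entropy, which a bound on the energy
does not detect.

In this paper we remove both losses when the attraction is weak and acts between
facing edges. We start from the minimum spanning tree partition scheme of
Procacci and Yuhjtman \cite{PY} for the Penrose identity \cite{Pe}. Before
stability is invoked, this scheme bounds an Ursell function by a sum over trees
in which certain groups of chains carry their complete Boltzmann factor, hard
core included. We keep these factors and sum over conformations. A local
deformation used by Hammond and Helmuth \cite{HH} shows that the hard core then
pays for the attraction. The trees of independent chains which remain are
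estimated by counting the correlation volumes that each chain visits.

Section 2 describes the model, recalls the known bound (Theorem 0), and states
our main result (Theorem 1) together with the averaged tree-graph inequality on
which it rests (Proposition 1). These are proved in Sections 4 and 3
respectively. In Section 5 we compare the result with upper bounds on the radius
and list what remains open.

\section{Model and results}

\subsection{Model}

Let $d\ge2$. A \emph{chain} is a nearest-neighbour self-avoiding walk
$\omega=(\omega(0),\dots,\omega(N))$ in $\Z^d$, of length $|\omega|=N\ge0$. Its
set of vertices is $V(\omega)$. We write $\cW_N(x)$ for the set of chains of
length $N$ starting at $x$, and $\cW(x)=\bigcup_N\cW_N(x)$.

Two edges of $\Z^d$ \emph{face} each other if they are opposite sides of a unit
square. Every edge faces exactly
\[
m=2(d-1)
\]
edges. Let $A(\omega)$ be the number of unordered facing pairs of edges of
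$\omega$. For a set of edges $S$, let $A(\omega,S)$ be the number of facing pairs
$(e,f)$ with $e$ in $\omega$ and $f\in S$. If $S$ is the edge set of a chain
$\eta$ we write $A(\omega,\eta)$. Given the strength of the attraction
$\beta\ge0$, set
\[
W(\omega)=e^{\beta A(\omega)},\qquad c_N=\sum_{\omega\in\cW_N(0)}W(\omega).
\]
This is the nearest-neighbour self-attracting walk of \cite{HH}. For $\beta=0$ it
is the ordinary self-avoiding walk. Different chains interact by the same rule,
that is, through the pair potential
\[
U(\omega,\eta)=\begin{cases}+\infty&\text{if }V(\omega)\cap V(\eta)\neq\emptyset,\\
-\beta A(\omega,\eta)&\text{otherwise.}\end{cases}
\]

Fix a probability distribution $q=(q_N)_{N\ge0}$ for the length, and put
$p(\omega)=q_{|\omega|}W(\omega)/c_{|\omega|}$. Thus $p$ is a probability on each
$\cW(x)$. The grand canonical partition function in a cube $\Lambda\subset\Z^d$
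is the polynomial
\[
\Xi_\Lambda(\lambda)=\sum_{n\ge0}\frac{\lambda^n}{n!}
\sum_{\omega_1,\dots,\omega_n\subset\Lambda}\ \prod_{i=1}^np(\omega_i)
\prod_{i<j}e^{-U(\omega_i,\omega_j)} .
\]
Its Mayer series is
$|\Lambda|^{-1}\log\Xi_\Lambda(\lambda)=\sum_{n\ge1}b_n(\Lambda)\lambda^n$, where
\begin{equation}\label{mayer}
b_n(\Lambda)=\frac1{|\Lambda|\,n!}\sum_{\omega_1,\dots,\omega_n\subset\Lambda}
\varphi(\omega_1,\dots,\omega_n)\prod_{i=1}^np(\omega_i),\qquad
\varphi=\sum_{g}\prod_{\{i,j\}\in g}\big(e^{-U(\omega_i,\omega_j)}-1\big).
\end{equation}
Here $g$ runs over the connected graphs on $[n]=\{1,\dots,n\}$, and graphs are
identified with their edge sets.

Let $\sum^*$ denote the sum over all $n$-tuples of chains in $\Z^d$ with
$\omega_1(0)=0$. Whenever the first sum below converges absolutely, we define the
infinite volume coefficients, the osmotic pressure and the density of chains by
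\[
b_n=\frac1{n!}{\sum}^{*}\varphi(\omega_1,\dots,\omega_n)\prod_{i=1}^np(\omega_i),
\qquad P(\lambda)=\sum_{n\ge1}b_n\lambda^n,\qquad\rho(\lambda)=\lambda P'(\lambda).
\]
Since $b_1=1$, eliminating $\lambda$ gives the virial series
$P=\rho+\sum_{n\ge2}B_n\rho^n$. We denote by $R$ the radius of convergence of
$P(\lambda)$ and by $\cR$ that of the virial series.

The size of a coil will be read from the two-point function of a single chain,
\[
G_z(x)=\sum_{\omega\in\cW(0):\ \omega(|\omega|)=x}z^{|\omega|}W(\omega),\qquad
\chi(z)=\sum_xG_z(x)=\sum_Nc_Nz^N .
\]
Let $z_c$ be the radius of convergence of $\chi$, and let
$z_0=e^{-\beta m}/(2d)$. Adding a step to a chain creates at most $m$ facing
pairs, so
\begin{equation}\label{growth}
c_{N+1}\le c_N/z_0 .
\end{equation}
After the first step there are at most $2d-1$ choices, and hence $z_0<z_c$.

\begin{definition}[Size of a coil]
For $z<z_c$ let
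\[
L(z)=\min\Big\{L\ge1:\sum_{\|x\|_\infty=L}G_z(x)\le\tfrac14\Big\},\qquad
\ell(z)=\min\big\{\ell\ge1:\ c_\ell z^\ell\le\tfrac14\big\},
\]
where $L$ and $\ell$ are integers.
\end{definition}

Both numbers are finite because $\chi(z)<\infty$. The first is a finite-size
correlation length of the kind associated with the Simon--Lieb inequality
\cite{Si,Li,DT}, and we regard $L(z)^{-d}$ as the overlap concentration. The
second is the corresponding number of monomers.

\begin{definition}[Equilibrium lengths]
The equilibrium length distribution at monomer fugacity $z<z_c$ is
$q^z_N=c_Nz^N/\chi(z)$. For any length distribution $q$ we put
$D(q,z)=\sup_Nq_N/q^z_N$.
\end{definition}

Note that $D(q,z)\ge1$. It equals $1$ if $q=q^z$, and it equals
$\chi(z)/(c_Nz^N)$ if all chains have length $N$.

The potential $U$ is stable in the sense that
\begin{equation}\label{stab}
\sum_{i<j}U(\omega_i,\omega_j)\ge-\beta(d-1)\sum_i|\omega_i| ,
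\end{equation}
and large bundles of parallel rods show that the constant cannot be improved. Two
chains of length $N$ interact in at most $(2d+1)(N+1)^2$ relative positions. The
tree-graph inequality of \cite{PY}, in the form given in \cite{U17}, therefore
has the following consequence.

\setcounter{theorem}{-1}
\begin{theorem}[\cite{PY,U17}]
If all chains have length $N$, then
\[
R\ge\frac{e^{-\beta(d-1)N}}{e\,(2d+1)(N+1)^2}.
\]
\end{theorem}

For equilibrium lengths, the criteria based on \eqref{stab} require
$p(\omega)e^{\beta(d-1)|\omega|}$ to be summable over $\cW(0)$. They give no
information when $z>z_ce^{-\beta(d-1)}$.

\subsection{Results}

From now on we assume
\begin{equation}\label{beta}
0\le\beta\le\frac1{100\,d^4}.
\end{equation}
This condition does not involve the lengths of the chains.

\begin{theorem}\label{main}
Assume \eqref{beta}, and let $\Omega$ be either of the following numbers.
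\begin{itemize}
\item[(a)] $\Omega=(2d+1)(N+3)^2$, provided that $q_M=0$ for all $M>N$.
\item[(b)] $\Omega=\big(1+\log D(q,z)\big)^2
\min\big\{(4L(z)+3)^d,\ (2d+1)\ell(z)^2\big\}$, for any $z\in[z_0,z_c)$ such that
$D(q,z)<\infty$.
\end{itemize}
Then $b_n(\Lambda)\to b_n$ as $\Lambda\uparrow\Z^d$, and for all $\Lambda$ and
all $n\ge2$
\begin{equation}\label{bn}
|b_n(\Lambda)|\le\frac{2e}{n(n-1)}\,(27e\,\Omega)^{n-1},\qquad
|B_n|\le3\,(648e\,\Omega)^{n-1}.
\end{equation}
In particular $\Xi_\Lambda(\lambda)\ne0$ for complex $\lambda$ with
$|\lambda|<1/(27e\,\Omega)$, and
\[
R\ge\frac1{27e\,\Omega},\qquad\cR\ge\frac1{648e\,\Omega}.
\]
\end{theorem}

\noindent\textbf{Remark 1.} Case (a) improves Theorem 0 by a factor of about
$e^{\beta(d-1)N}/27$. For equilibrium lengths, case (b) gives
\[
\min\{R,\cR\}\ge \frac{L(z)^{-d}}{648e\cdot7^d}\qquad\text{for all }z\in[z_0,z_c).
\]
Thus both series converge up to a fixed fraction of the overlap concentration,
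uniformly as $z\uparrow z_c$. No hypothesis on the critical behaviour is needed.

\medskip
\noindent\textbf{Remark 2.} To express case (b) as a power of $N$ one needs the
existence of critical exponents, which is not proved in low dimensions. Let
$\langle\cdot\rangle_N$ denote the average over $\cW_N(0)$ with weights
$W(\omega)/c_N$, and let $|x|$ be the Euclidean norm. It is enough to assume that,
for some $\mu,\nu>0$,
\begin{equation}\label{scaling}
\log(c_N\mu^{-N})=O(\log N),\qquad
\langle|\omega(N)|^k\rangle_N=N^{k\nu+o(1)}\quad\text{for each integer }k\ge1 .
\end{equation}
This assumption concerns a single chain only.

\begin{corollary}\label{cor}
Assume \eqref{beta} and \eqref{scaling}, and let all chains have length $N$. Then
\eqref{bn} holds with $\Omega\le N^{\min\{d\nu,2\}+o(1)}$. Hence both radii are
at least $N^{-\min\{d\nu,2\}-o(1)}$.
\end{corollary}

In particular, the hyperscaling inequality holds for all the virial coefficients,
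uniformly in their order. The expected values of $d\nu$ are $3/2$ for $d=2$ and
about $1.76$ for $d=3$.

\medskip
Theorem \ref{main} is deduced from a tree-graph inequality which contains no
stability constant. Put
\[
\theta=\big(e^{8d(d-1)\beta}-1\big)e^{\beta m}.
\]
By \eqref{beta} we have $e^{8d(d-1)\beta}-1\le0.09/d^2$ and
$e^{3\beta m}\le1.01$, so that
\begin{equation}\label{theta}
\theta/z_0^2=4d^2e^{3\beta m}\big(e^{8d(d-1)\beta}-1\big)\le\tfrac12 .
\end{equation}
We define a weight which allows chains to be slightly longer than under $p$:
\begin{equation}\label{phat}
\hat p(\omega)=W(\omega)\sum_{\substack{M,j\ge0\\M+2j=|\omega|}}
\theta^j\,\frac{q_M}{c_M}.
\end{equation}
Write $\omega\sim\eta$ if the graph distance between $V(\omega)$ and $V(\eta)$ is
at most $1$. Let $\cT_n$ be the set of trees with vertex set $[n]$.

\begin{proposition}\label{tree}
For every $n\ge2$,
\[
{\sum}^*|\varphi(\omega_1,\dots,\omega_n)|\prod_{i=1}^np(\omega_i)\ \le\
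2^{n-1}\sum_{\tau\in\cT_n}{\sum}^*\prod_{\{i,j\}\in\tau}\one[\omega_i\sim\omega_j]
\prod_{i=1}^n\hat p(\omega_i).
\]
\end{proposition}

\section{Proof of Proposition \ref{tree}}

\subsection{Minimum spanning trees and Boltzmann factors}

The following inequality is an intermediate step in the argument of Procacci and
Yuhjtman \cite{PY}. We include the proof because we need it before the energies
are replaced by their lower bound.

\begin{lemma}\label{mst}
Let $U_{ij}\in\mathbb R\cup\{+\infty\}$ be given for the pairs
$\{i,j\}\subset[n]$. For $\tau\in\cT_n$ let $\tau^-$ be the forest on $[n]$
formed by the edges of $\tau$ with $U_{ij}<0$. Then
\[
\Big|\sum_g\prod_{\{i,j\}\in g}(e^{-U_{ij}}-1)\Big|\le
\sum_{\tau\in\cT_n}\prod_{\{i,j\}\in\tau}\big(1-e^{-|U_{ij}|}\big)
\prod_{C}\prod_{\{i,j\}\subset C}e^{-U_{ij}},
\]
where $g$ runs over the connected graphs on $[n]$ and $C$ over the components of
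$\tau^-$.
\end{lemma}

\begin{proof}
Order the pairs by increasing $U_{ij}$, breaking ties arbitrarily. For a tree
$\tau$, let $E(\tau)$ be the set of pairs $\{i,j\}\notin\tau$ which come after
every edge of the path from $i$ to $j$ in $\tau$. A connected graph $g$ has
minimum spanning tree $\tau$ for this order exactly when
$\tau\subset g\subset\tau\cup E(\tau)$. Summing over each of these intervals we
get the Penrose identity
\[
\sum_g\prod_{\{i,j\}\in g}(e^{-U_{ij}}-1)=\sum_{\tau\in\cT_n}
\prod_{\{i,j\}\in\tau}(e^{-U_{ij}}-1)\prod_{\{i,j\}\in E(\tau)}e^{-U_{ij}} .
\]
The modulus of the term indexed by $\tau$ equals
\[
\prod_{\{i,j\}\in\tau}\big(1-e^{-|U_{ij}|}\big)
\prod_{\{i,j\}\in\tau^-\cup E(\tau)}e^{-U_{ij}} .
\]
A pair of $E(\tau)$ joining different components of $\tau^-$ comes after an edge
of $\tau\setminus\tau^-$. It has $U_{ij}\ge0$, so its factor can be dropped. A
pair inside a component of $\tau^-$ which is not in $\tau^-\cup E(\tau)$ comes
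before some edge of $\tau^-$. It has $U_{ij}<0$, so its factor can be inserted.
\end{proof}

\subsection{Stability on average}

We now compare a chain which avoids an obstacle, and is attracted by it, with a
chain which ignores the obstacle. The idea that exclusion dominates a weak
attraction on average goes back to Ueltschi \cite{U02}. The deformation of a walk
across unit squares is taken from Hammond and Helmuth \cite{HH}. What matters
here is that this deformation only adds vertices, so that the comparison holds
for every increasing observable.

For a set of edges $S$, let $V(S)$ be the set of their endpoints.

\begin{lemma}\label{flip}
Let $S$ be a finite set of edges. Let $F\ge0$ be a function on finite subsets of
$\Z^d$ which is nondecreasing under inclusion. Then, for all $x\in\Z^d$ and
$M\ge0$,
\[
\sum_{\substack{\omega\in\cW_M(x)\\V(\omega)\cap V(S)=\emptyset}}
W(\omega)e^{\beta A(\omega,S)}F(V(\omega))\ \le\
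\sum_{j\ge0}\theta^j
\sum_{\substack{\omega'\in\cW_{M+2j}(x)\\|V(\omega')\cap V(S)|=2j}}
W(\omega')F(V(\omega')).
\]
\end{lemma}

\begin{proof}
Fix a chain $\omega$ which avoids $V(S)$. Consider the unit squares having one
side in $\omega$ and the opposite side in $S$. The other two sides of such a
square join $V(\omega)$ to $V(S)$, so they belong neither to $\omega$ nor to $S$.
The number of these squares is therefore $A(\omega,S)$.

Choose a maximal family $Q(\omega)$ of pairwise vertex-disjoint squares among
them. A vertex lies in $2d(d-1)$ unit squares, so a square shares a vertex with
at most $8d(d-1)$ squares, itself included. Hence
$A(\omega,S)\le8d(d-1)|Q(\omega)|$, and
\begin{equation}\label{expand}
e^{\beta A(\omega,S)}\le\sum_{J\subset Q(\omega)}
\big(e^{8d(d-1)\beta}-1\big)^{|J|}.
\end{equation}

For $J\subset Q(\omega)$, construct $\omega^J$ as follows: in each square of $J$,
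replace the side which lies in $\omega$ by the other three sides. The $2|J|$ new
vertices are distinct and belong to $V(S)$. Thus $\omega^J$ is self-avoiding, and
\[
\omega^J\in\cW_{M+2|J|}(x),\qquad V(\omega^J)\supset V(\omega),\qquad
|V(\omega^J)\cap V(S)|=2|J| .
\]
Each removed edge belonged to at most $m$ facing pairs of $\omega$. Consequently
\begin{equation}\label{cost}
W(\omega)F(V(\omega))\le e^{\beta m|J|}\,W(\omega^J)F(V(\omega^J)).
\end{equation}

Finally, the map $(\omega,J)\mapsto\omega^J$ is injective. Indeed, $\omega$ is
recovered by deleting from the sequence $\omega^J$ the vertices of $V(S)$, and
the deleted vertices with their positions determine $J$. The lemma follows by
combining \eqref{expand} with \eqref{cost} and summing over $\omega$.
\end{proof}

Multiplying by $q_M/c_M$, summing over $M$ and dropping the constraint on the
right, we obtain
\begin{equation}\label{dom}
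\sum_{\substack{\omega\in\cW(x)\\V(\omega)\cap V(S)=\emptyset}}
p(\omega)e^{\beta A(\omega,S)}F(V(\omega))\le
\sum_{\omega\in\cW(x)}\hat p(\omega)F(V(\omega)).
\end{equation}

\subsection{Conclusion of the proof of Proposition \ref{tree}}

Apply Lemma \ref{mst} with $U_{ij}=U(\omega_i,\omega_j)$. If $U_{ij}\ne0$ then
$\omega_i\sim\omega_j$, so $1-e^{-|U_{ij}|}\le\one[\omega_i\sim\omega_j]$. The
forest $\tau^-$ depends on the chains, and we bound its contribution by the sum
over all the $2^{n-1}$ forests $\sigma\subset\tau$.

Fix $\tau$ and $\sigma$, and write $i\equiv j$ if $i$ and $j$ lie in the same
component of $\sigma$. For $0\le k\le n$ set
\[
I_k={\sum}^*\prod_{\{i,j\}\in\tau}\one[\omega_i\sim\omega_j]\
\prod_{i\le k}p(\omega_i)\prod_{i>k}\hat p(\omega_i)
\prod_{\substack{i<j\le k\\i\equiv j}}e^{-U(\omega_i,\omega_j)} .
\]
The contribution of $(\tau,\sigma)$ is $I_n$, while $I_0$ is the term of $\tau$ on
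the right side of the proposition. It suffices to show that $I_k\le I_{k-1}$ for
$1\le k\le n$.

Fix all the chains except $\omega_k$, and fix the starting point $x$ of
$\omega_k$. We may suppose that the chains $\omega_i$ with $i<k$ and $i\equiv k$
are pairwise disjoint, since otherwise the corresponding terms of $I_k$ and
$I_{k-1}$ vanish. Let $S$ be the union of their edge sets. Then
\[
\prod_{i<k,\ i\equiv k}e^{-U(\omega_i,\omega_k)}\le
\one[V(\omega_k)\cap V(S)=\emptyset]\,e^{\beta A(\omega_k,S)} .
\]
Moreover $\prod_{j:\{j,k\}\in\tau}\one[\omega_j\sim\omega_k]$ is a nondecreasing
function of $V(\omega_k)$. Applying \eqref{dom} to the sum over
$\omega_k\in\cW(x)$ removes the interactions of $\omega_k$ and replaces
$p(\omega_k)$ by $\hat p(\omega_k)$. This gives $I_k\le I_{k-1}$. \qed

\section{Proof of Theorem \ref{main}}

We shall use two ways of measuring a finite nonempty set $V\subset\Z^d$. Each
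consists of an integer \emph{size} $s(V)\ge1$, nondecreasing in $V$ and invariant
under translations, together with a number $v$.
\begin{itemize}
\item[(i)] Given an integer $L\ge1$, let $s(V)$ be the least number of cubes
$x+[-L,L]^d$, $x\in\Z^d$, needed to cover $V$, and let $v=(4L+3)^d$.
\item[(ii)] Given an integer $\ell\ge1$, let $s(V)=\lceil|V|/\ell\rceil$ and
$v=(2d+1)\ell^2$.
\end{itemize}
We abbreviate $s(V(\omega))$ to $s(\omega)$. Counting pairs of cubes in (i), and
pairs of vertices in (ii), we see that
\begin{equation}\label{excl}
\big|\{x\in\Z^d:\ \omega\sim\eta+x\}\big|\le v\,s(\omega)\,s(\eta).
\end{equation}

The next lemma is an iteration of Simon--Lieb type \cite{Si,Li}. The attraction
of a chain to its own past is handled by Lemma \ref{flip}.

\begin{lemma}\label{tail}
Let $z\in[z_0,z_c)$. Let $s$ be the size \emph{(i)} with $L=L(z)$, or the size
\emph{(ii)} with $\ell=\ell(z)$. Then for every integer $k\ge0$
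\[
T_k:=\sum_{\omega\in\cW(0):\ s(\omega)>k}z^{|\omega|}W(\omega)\le e^{-k}\chi(z).
\]
\end{lemma}

\begin{proof}
Clearly $T_0=\chi(z)$. Let $k\ge1$ and $s(\omega)>k$. We cut $\omega$ into an
initial part $\eta$, ending at a vertex $y$, and a remainder $\xi\in\cW(y)$. In
case (i) we cut at the first vertex with $\|y\|_\infty=L$. In case (ii) we cut
after $\ell$ steps. The cut is possible because $s(\omega)>1$. In both cases
$s(\xi)>k-1$, and the sum of $z^{|\eta|}W(\eta)$ over all possible $\eta$ is at
most $1/4$.

Let $S$ consist of all the edges of $\eta$ except the last one. Then $\xi$ avoids
$V(S)$, and
\[
W(\omega)\le e^{\beta m}\,W(\eta)\,W(\xi)\,e^{\beta A(\xi,S)} .
\]
For fixed $\eta$, apply Lemma \ref{flip} to $\xi$ with $F=\one[s>k-1]$, multiply
by $z^M$ and sum over $M$. A chain $\omega'$ occurs on the right side for at most
one value of $j$, because $2j=|V(\omega')\cap V(S)|$. Its coefficient is
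$\theta^jz^{|\omega'|-2j}$, which is at most $z^{|\omega'|}$ by \eqref{theta}. So
the sum over $\xi$ is at most $T_{k-1}$, and
\[
T_k\le\tfrac14e^{\beta m}T_{k-1}\le e^{-1}T_{k-1}.\qedhere
\]
\end{proof}

\begin{lemma}\label{moments}
In each case of Theorem \ref{main} there are a size $s$, with its number $v$, and
a number $a\ge1$ such that $va^2=\Omega$ and
\[
\sum_{\omega\in\cW(0)}\hat p(\omega)\,s(\omega)^r\le2e\,r!\,a^r\qquad
\text{for all integers }r\ge1 .
\]
\end{lemma}

\begin{proof}
We regard $\hat p$ as a measure on $\cW(0)$. By \eqref{growth} and \eqref{theta},
the term $(M,j)$ of \eqref{phat} has total mass
\begin{equation}\label{mass}
\theta^jq_M\,c_{M+2j}/c_M\le2^{-j}q_M .
\end{equation}
Hence $\hat p$ has mass at most $2$. We claim that, for a suitable size,
\begin{equation}\label{tailhat}
\hat p(s>k)\le2De^{-k}\qquad\text{for all integers }k\ge0,
\end{equation}
where $D=1$ in case (a) and $D=D(q,z)$ in case (b).

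In case (a) take the size (ii) with $\ell=N+3$. A chain counted in the term
$(M,j)$ has at most $N+1+2j$ vertices. If its size exceeds $k\ge1$, then
$2j>k(N+3)-N-1\ge3k-1$, so $j\ge3k/2$. By \eqref{mass},
$\hat p(s>k)\le2\cdot2^{-3k/2}\le2e^{-k}$.

In case (b) take, of the two sizes in Lemma \ref{tail}, the one with the smaller
$v$. Since $q_M/c_M\le Dz^M/\chi(z)$ and $\theta/z^2\le1/2$, we have
$\hat p(\omega)\le2Dz^{|\omega|}W(\omega)/\chi(z)$. Lemma \ref{tail} then gives
\eqref{tailhat}.

Now put $a=1+\log D$, so that $va^2=\Omega$. For real $t\ge0$ we have
$\hat p(s>t)\le2\min\{1,e^{a-t}\}$. This is twice the probability that $a+X>t$,
where $X$ is an exponential random variable of mean $1$. Therefore
\[
\sum_\omega\hat p(\omega)s(\omega)^r\le2\,\E(a+X)^r
=2\,r!\sum_{i=0}^r\frac{a^i}{i!}\le2e\,r!\,a^r.\qedhere
\]
\end{proof}

We can now bound the Mayer coefficients. Let $\tau\in\cT_n$ have degrees
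$d_1,\dots,d_n$, whose sum is $2(n-1)$. Write each chain as a translate of a
chain in $\cW(0)$. Sum over the translations by means of \eqref{excl}, proceeding
from the leaves to the vertex $1$, and then use Lemma \ref{moments}. The result
is
\[
{\sum}^*\prod_{\{i,j\}\in\tau}\one[\omega_i\sim\omega_j]\prod_i\hat p(\omega_i)
\le v^{n-1}\prod_{i=1}^n\sum_{\omega\in\cW(0)}\hat p(\omega)s(\omega)^{d_i}
\le(2e)^n\,\Omega^{n-1}\prod_{i=1}^nd_i!\,.
\]
There are $(n-2)!/\prod_i(d_i-1)!$ trees with these degrees. Also, the sum of
$\prod_id_i$ over all degree sequences is the coefficient of $x^{2n-2}$ in
$x^n(1-x)^{-2n}$. Thus
\[
\sum_{\tau\in\cT_n}\prod_id_i!=(n-2)!\binom{3n-3}{n-2}
\le(n-2)!\Big(\frac{27}4\Big)^{n-1},
\]
and Proposition \ref{tree} yields
\begin{equation}\label{abs}
\frac1{n!}{\sum}^*|\varphi|\prod_ip(\omega_i)\le
\frac{2e}{n(n-1)}(27e\,\Omega)^{n-1}.
\end{equation}

The coefficient $b_n(\Lambda)$ is obtained from the sum defining $b_n$ by
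multiplying each term by the fraction of points $x\in\Lambda$ for which all the
chains $\omega_i+x$ lie in $\Lambda$. This fraction is at most $1$ and tends to
$1$. So \eqref{abs} gives the first bound in \eqref{bn} and, by dominated
convergence, $b_n(\Lambda)\to b_n$. In the disc $|\lambda|<1/(27e\,\Omega)$ the
polynomial $\Xi_\Lambda$ is the exponential of a convergent series, and so it has
no zeros there.

We turn to the virial series, which we treat by inversion as in \cite{LP}. Let
$\lambda_0=1/(324e\,\Omega)$. For $|\lambda|\le\lambda_0$, \eqref{abs} gives
\[
\sum_{n\ge2}n|b_n||\lambda|^{n-1}\le2e\log\frac{12}{11}<\frac12 .
\]
Hence $|\rho(\lambda)-\lambda|<\lambda_0/2$ and $|P(\lambda)|\le3\lambda_0/2$ in
this disc. By Rouch\'e's theorem, for $|\rho_0|<\lambda_0/2$ the equation
$\rho(\lambda)=\rho_0$ has exactly one root in $|\lambda|<\lambda_0$, counted
with multiplicity. This root is analytic in $\rho_0$. The pressure is therefore
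an analytic function of the density in the disc of radius $\lambda_0/2$, where it
is bounded by $3\lambda_0/2$. Cauchy's estimate gives
$|B_n|\le3(2/\lambda_0)^{n-1}$, and Theorem \ref{main} is proved. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
By \eqref{scaling}, $z_c=1/\mu$ and there is $\alpha>0$ such that
$M^{-\alpha}\le c_M\mu^{-M}\le M^{\alpha}$ for all $M\ge2$. Take
$z=z_ce^{-1/N}$, which exceeds $z_0$ for large $N$. Then
$\chi(z)=O(N^{\alpha+1})$ and $c_Nz^N\ge N^{-\alpha}/e$, so
$\log D(q,z)=O(\log N)$. Since $c_Mz^M\le M^\alpha e^{-M/N}$, we also have
$\ell(z)=O(N\log N)$. Finally, by the minimality of $L(z)$, for each fixed
$k\ge1$
\[
\tfrac14(L(z)-1)^k\le\sum_x|x|^kG_z(x)
=\sum_Mc_Mz^M\langle|\omega(M)|^k\rangle_M\le N^{\alpha+1+k\nu+o(1)} .
\]
As $k$ is arbitrary, $L(z)\le N^{\nu+o(1)}$. Now apply case (b) of Theorem
\ref{main}.
\end{proof}

\section{Comparison with upper bounds and concluding remarks}

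For $\beta=0$ the Mayer series alternates, and its radius can be bounded from
above by classical arguments. Part (1) below is the analogue for chains of
Groeneveld's bound \cite{Gr}. Parts (2) and (3) combine it with lower bounds on
the second virial coefficient of the kind discussed in \cite{LMS}. We give the
short proofs in order to test Theorem \ref{main} against them. Here $\E$ is the
expectation for independent chains in $\cW(0)$ with law $p$.

\begin{proposition}\label{upper}
Let $\beta=0$ and let $q$ be as in Theorem \ref{main}.
\begin{itemize}
\item[(1)] In every dimension, $R\le1/(2B_2)$.
\item[(2)] If $d=2$, then $R\le2/(\E|u|)^2$, where $u$ is the end-to-end vector
of a chain. In particular, for chains of length $N$ satisfying \eqref{scaling},
$R=N^{-2\nu+o(1)}$.
\item[(3)] If $d\ge5$ and $q=q^z$, then $R/(z_c-z)^2$ stays between two positive
constants as $z\uparrow z_c$.
\end{itemize}
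\end{proposition}

\begin{proof}
Let $K(\omega,\eta)=|V(\omega)-V(\eta)|$ be the number of translates of $\eta$
which meet $\omega$. This kernel is symmetric, and
$2B_2=-2b_2=\E K(\omega,\eta)$.

(1) Let $H$ be the intersection graph of $\omega_1,\dots,\omega_n$. By a theorem
of Greene and Zaslavsky \cite{GZ}, $(-1)^{n-1}\varphi$ is the number of acyclic
orientations of $H$ whose only source is the vertex $1$. Each Hamiltonian path of
$H$ starting at $1$ orders the vertices and so defines such an orientation.
Different paths give different orientations. Summing over the $(n-1)!$ possible
paths we find
\[
n|b_n|\ge h_{n-1},\qquad\text{where }\
h_k=\E\prod_{i=1}^{k}K(\omega_i,\omega_{i+1}).
\]
Conditioning on the middle chain and using the Cauchy--Schwarz inequality gives
$h_{2k}\ge h_k^2$. So $n|b_n|\ge(2B_2)^{n-1}$ whenever $n-1$ is a power of $2$.

(2) Let $\omega$ and $\eta$ have linearly independent end-to-end vectors $u$ and
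$u'$. Extend them periodically to doubly infinite lattice paths. These stay
within bounded distance of two non-parallel lines, so the first shares a vertex
with every lattice translate of the second. This means that $V(\omega)-V(\eta)$
meets every coset of $\Z u+\Z u'$, and hence $K(\omega,\eta)\ge|\det(u,u')|$. The
same inequality is trivial for dependent vectors. The law of $u'$ is invariant
under rotation by a right angle, so
\[
2\,\E|\det(u,u')|=\E\big(|\det(u,u')|+|u\cdot u'|\big)\ge(\E|u|)^2 .
\]
The claims follow from (1) and Corollary \ref{cor}.

(3) For $d\ge5$, Hara and Slade \cite{HS} proved that $c_Nz_c^N$ has a finite
positive limit and that $\sum_xG_{z_c}(x)^2<\infty$. The first fact implies that
$\chi(z)$ and $\E|V(\omega)|$ are of order $(z_c-z)^{-1}$, and that $\ell(z)$ is
at most of this order. Theorem \ref{main} then gives the lower bound on $R$.

For the upper bound, let $f(x)$ be the number of pairs $(i,j)$ with
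$\omega(i)-\eta(j)=x$. Let $f_\omega(y)$ be the number of pairs $(i,i')$ with
$\omega(i)-\omega(i')=y$. Then $\sum_xf(x)=|V(\omega)||V(\eta)|$ and
$\sum_xf(x)^2=\sum_yf_\omega(y)f_\eta(y)$. Cutting $\omega$ at the times $i$ and
$i'$ shows that $\E f_\omega(y)\le2\chi(z)G_z(y)$. Since $f$ is supported on
$K(\omega,\eta)$ points, the Cauchy--Schwarz inequality gives
\[
\E K(\omega,\eta)\ge\frac{(\E|V(\omega)|)^4}{4\chi(z)^2\sum_yG_z(y)^2}.
\]
The right side is of order $(z_c-z)^{-2}$, and we conclude by (1).
\end{proof}

Thus each of the two terms in case (b) of Theorem \ref{main} gives the correct
power in a suitable dimension, in the planar case under \eqref{scaling}. For
$d=3$ we have not proved that the scale $L(z)^{-3}$ is optimal. By part (1), for
$\beta=0$ this would follow from the hyperscaling lower bound $B_2\ge cL(z)^3$,
which is expected but open.

Our treatment of the attraction has two limitations. First, the range
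\eqref{beta} is small, whereas the conclusion should hold throughout the good
solvent regime. Second, Lemma \ref{flip} uses the fact that the attraction acts
between edges. For an attraction between neighbouring vertices the chain itself
may block the detour, and that model is not covered here.

\begin{thebibliography}{99}

\bibitem{CMP} S. Caracciolo, B. M. Mognetti and A. Pelissetto (2006):
\emph{Virial coefficients and osmotic pressure in polymer solutions in
good-solvent conditions}. J. Chem. Phys. \textbf{125}, 094903.

\bibitem{dC} J. des Cloizeaux (1975): \emph{The Lagrangian theory of polymer
solutions at intermediate concentrations}. J. Physique \textbf{36}, 281--291.

\bibitem{DT} H. Duminil-Copin and V. Tassion (2016): \emph{A new proof of the
sharpness of the phase transition for Bernoulli percolation and the Ising model}.
Commun. Math. Phys. \textbf{343}, 725--745.

\bibitem{dG} P.-G. de Gennes (1979): \emph{Scaling Concepts in Polymer Physics}.
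Cornell University Press.

\bibitem{GZ} C. Greene and T. Zaslavsky (1983): \emph{On the interpretation of
Whitney numbers through arrangements of hyperplanes, zonotopes, non-Radon
partitions, and orientations of graphs}. Trans. Amer. Math. Soc. \textbf{280},
97--126.

\bibitem{Gr} J. Groeneveld (1962): \emph{Two theorems on classical many-particle
systems}. Phys. Lett. \textbf{3}, 50--51.

\bibitem{GK} C. Gruber and H. Kunz (1971): \emph{General properties of polymer
systems}. Commun. Math. Phys. \textbf{22}, 133--161.

\bibitem{HH} A. Hammond and T. Helmuth (2019): \emph{Self-attracting
self-avoiding walk}. Probab. Theory Relat. Fields \textbf{175}, 677--719.

\bibitem{HS} T. Hara and G. Slade (1992): \emph{Self-avoiding walk in five or
more dimensions. I. The critical behaviour}. Commun. Math. Phys. \textbf{147},
101--136.

\bibitem{KP} R. Koteck\'y and D. Preiss (1986): \emph{Cluster expansion for
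abstract polymer models}. Commun. Math. Phys. \textbf{103}, 491--498.

\bibitem{LP} J. L. Lebowitz and O. Penrose (1964): \emph{Convergence of virial
expansions}. J. Math. Phys. \textbf{5}, 841--847.

\bibitem{LMS} B. Li, N. Madras and A. D. Sokal (1995): \emph{Critical exponents,
hyperscaling, and universal amplitude ratios for two- and three-dimensional
self-avoiding walks}. J. Stat. Phys. \textbf{80}, 661--754.

\bibitem{Li} E. H. Lieb (1980): \emph{A refinement of Simon's correlation
inequality}. Commun. Math. Phys. \textbf{77}, 127--135.

\bibitem{Pe} O. Penrose (1967): \emph{Convergence of fugacity expansions for
classical systems}. In \emph{Statistical Mechanics: Foundations and
Applications}, T. A. Bak (ed.), Benjamin, New York.

\bibitem{PU} S. Poghosyan and D. Ueltschi (2009): \emph{Abstract cluster
expansion with applications to statistical mechanical systems}. J. Math. Phys.
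\textbf{50}, 053509.

\bibitem{PY} A. Procacci and S. A. Yuhjtman (2017): \emph{Convergence of Mayer
and virial expansions and the Penrose tree-graph identity}. Lett. Math. Phys.
\textbf{107}, 31--46.

\bibitem{Si} B. Simon (1980): \emph{Correlation inequalities and the decay of
correlations in ferromagnets}. Commun. Math. Phys. \textbf{77}, 111--126.

\bibitem{U02} D. Ueltschi (2002): \emph{A self-avoiding walk with attractive
interactions}. Probab. Theory Relat. Fields \textbf{124}, 189--203.

\bibitem{U17} D. Ueltschi (2017): \emph{An improved tree-graph bound}.
arXiv:1705.05353.

\end{thebibliography}
\end{document}
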